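\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\cR}{\mathcal R}\newcommand{\cB}{\mathcal B}\newcommand{\cN}{\mathcal N}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\ord}{ord}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\title[Torsion and large orbits]{Torsion and large orbits of group actions.\\
(Finite determinacy over an arbitrary base ring.)}
\author{Claude}
\date{Autonomous unpublished manuscript}

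\begin{document}
\begin{abstract}
Over a ring containing $\Q$, a germ whose tangent space contains all terms of order at least $N$ is $N$-determined. Over general base rings the known bound is about $2N$. We show that this loss is controlled by the $\Z$-torsion in the cokernel of the tangent map. If the torsion is annihilated by all monomials of degree $\lambda$ and $(p-1)!$ is invertible, the loss is at most $\lambda/(p-1)$, and this is optimal. For right equivalence of functions of order at least three, the exact criterion of complex singularity theory holds over every torsion-free ring, for instance over $\Z_2$. We also give a version for filtered modules, and we prove that finite right or contact determinacy forces a large tangent space over every commutative ring.
\end{abstract}
\maketitle

\noindent{\bf Key words:} finite determinacy, pairs of Lie type, mixed characteristic, Hasse--Schmidt derivations.

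\noindent{\bf 2020 Mathematics Subject Classification:} 58K40, 14B05, 14B07, 13N15.

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Prologue}
Let $k$ be a commutative ring, $R=k[[x_1,\dots,x_n]]$ and $\m=(x_1,\dots,x_n)$. Let $\cR^{(1)}$ be the group of coordinate changes tangent to the identity. For $k=\mathbb C$ the theory of \cite{Ma}, \cite{To}, \cite{BdPW} gives an exact criterion:
\begin{equation}\label{classical}
\m^{N+1}\subseteq\m^2\Jac(f)\quad\Longleftrightarrow\quad f+\m^{N+1}\subseteq\cR^{(1)}f.
\end{equation}

Boix, Greuel and Kerner \cite{BGK} consider a group $G$, with a tangent module $T$, acting on a filtered module $M$ over any $k$. Their Theorem 4.1 extends \eqref{classical} to pairs $(T,G)$ of Lie type. For coordinate changes they establish this property when $k\supseteq\Q$. Over other rings one has pairs of weak Lie type, and their Theorem 4.3 says the following about an element $z$ of order $o$. If one of the inclusions
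\begin{equation}\label{weak}
\overline{T^{(i)}z}\supseteq M_{N+i+o},\qquad\qquad \overline{G^{(i)}z}\supseteq z+M_{N+i+o}
\end{equation}
holds for all $i\ge1$, then the other holds for all $i>N$. In particular, the left side of \eqref{classical} yields only $(2N-\ord f)$-determinacy. Such a loss does occur in characteristic two. But the bound treats $\Z_2$ exactly as it treats $\mathbb F_2$.

\subsection{Goals and methods}
Our goal is to identify the source of this loss and to bound it optimally over every base ring. We proceed in two steps.

\smallskip
{\em Step 1.} We trivialize the family $z+tw$ order by order in $t$. This is possible after tensoring with $\Q$, so each obstruction is a torsion element of $M/Tz$. Hence one need not divide by integers in $k$. It is enough to annihilate the torsion of $M/Tz$.

\smallskip
{\em Step 2.} We control the orders of the corrections, so that one can put $t=1$.

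\subsection{Main construction}
Let $M$ be a module of matrices over $R$, and $G$ the group of right, contact or left-right matrix equivalence. Let $T$ be its tangent module and $T^{(\nu)}=\m^\nu T$, see \S\ref{groups}. For $0\ne z\in M$ of order $o$ we define the {\em torsion exponents}
\begin{equation}\label{lambda}
\lambda_\nu(z):=\inf\big\{\lambda\ge0\ \big|\ \m^\lambda\text{ annihilates the $\Z$-torsion of }\m^oM/T^{(\nu)}z\big\}.
\end{equation}
They vanish if $k\supseteq\Q$. If $\m^NM\subseteq T^{(\nu)}z$ then $\lambda_\nu(z)\le N-o$.

\subsection{Main results}
Fix an integer $p\ge2$ such that $(p-1)!$ is invertible in $k$. The value $p=2$ is always allowed. For every ring $k$ we prove (Theorem \ref{main}):
\begin{equation}\label{intro1}
\text{\em if }\ \m^NM\subseteq Tz\ \text{\em\ then $z$ is }\Big(N+\Big\lfloor\frac{\lambda_0(z)}{p-1}\Big\rfloor\Big)\text{\em-determined.}
\end{equation}
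The bound $2N-o$ is the worst case, $p=2$ and $\lambda_0=N-o$. For each prime $p$, the bound \eqref{intro1} is attained for every value of $\lambda_0$ prime to $p$.

For right equivalence we remove the loss entirely (Theorem \ref{right}):
\begin{equation}\label{intro2}
\text{\em if $k$ has no $\Z$-torsion, then \eqref{classical} holds for all $f\in\m^3$.}
\end{equation}
No prime has to be invertible here. Among local rings, this property characterizes the torsion-free ones (Example \ref{local}). For contact equivalence the analogous statement fails over $\Z_p$ (Example \ref{contact}).

Conversely, let $k$ be any ring and $z\in\m M$. For right equivalence of functions, and for contact and left-right matrix equivalence, we prove (Propositions \ref{converse}, \ref{finR} and \ref{finK}):
\begin{equation}\label{intro3}
\text{\em if }\ z+\m^{N+1}M\subseteq G^{(1)}z,\ \text{\em\ then }\ \lambda_1(z)<\infty\ \text{\em\ and }\ \m^{N+1+\lambda_1(z)}M\subseteq T^{(1)}z.
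\end{equation}
Unlike \eqref{weak}, this assumes determinacy for the single group $G^{(1)}$.

Theorem \ref{abstract} is the version for general filtered modules. It replaces the range $i>N$ in \eqref{weak} by $i>\lambda/(p-1)$, where $\lambda\le N$ measures torsion. It requires the elements of $T$ to have formal flows. The groups above satisfy this, and without an extra condition the range $i>N$ cannot be improved (Example \ref{bare}).

\subsection{Remarks}
\subsubsection{}
Over fields the bound $2N-o$ is due to \cite{BGM} and \cite{GP18}. The closest later result is Kerner's filtration criterion \cite{Ke}, proved with truncated exponentials. It gives the equivalence of $T^{(i)}z\supseteq M_d$ and $G^{(i)}z\supseteq z+M_d$ when the characteristic is zero or exceeds $(d-o)/i$. Over a ring it requires the corresponding integers to be invertible. In essence this covers the case $\lambda_0=N-o$ of \eqref{intro1}, so we claim no new bound over fields. What is new is the replacement of $N-o$ by the torsion exponent. A different theory over discrete valuation rings, with modified Milnor and Tjurina numbers, is developed in \cite{Sv25}.

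\subsubsection{}
Over fields, the finiteness in \eqref{intro3} is due to Greuel and Pham \cite{GP19} for functions and, over infinite fields, for maps. Svoray \cite{Sv26} proved it for matrices. We use his theorem in Proposition \ref{finK}, and only there.

\subsubsection{}
Several tools are borrowed. The equation $\zeta(z+tw)=w$ is Mather's homotopy method. The end of the proof of Theorem \ref{right} is Tougeron's argument \cite{To}. Substitution of functions for the parameter, logarithmic derivatives and obstructions in $T^1$ are standard for Hasse--Schmidt derivations, see \cite{NM12}, \cite{NM20}, \cite{Mi}.

\subsubsection{}
In two cases we obtain the exact criterion only up to a shift of $N$ by one. These are right equivalence of functions of order two, and the other equivalences with $\lambda_1=0$. In the second case we remove the shift when $k$ is excellent and strictly Henselian. We do not know whether \eqref{intro3} is optimal for $\lambda_1>0$.

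\subsection{Contents of the paper}
Section 2 contains the basic lemma on obstructions and the notation for the classical groups. Section 3 introduces pairs with flows. Section 4 proves the general criteria and discusses their sharpness. Section 5 treats right, contact and matrix equivalence.

\section{Preparations}

\subsection{Notations and assumptions}
The ring $k\ne0$ is commutative and unital, not necessarily Noetherian, and $(p-1)!\in k^\times$. Torsion always means $\Z$-torsion. We write $M_\Q=M\otimes_\Z\Q$. For a submodule $U\subseteq M$ we put
\[
U^\sat:=\{v\in M\mid qv\in U\text{ for some integer }q\ge1\}.
\]
A prime on a series denotes the derivative with respect to its parameter. For $E\in1+t\End_k(M)[[t]]$ we put $DE:=tE^{-1}E'$.

\subsection{Families that are trivial over $\Q$}
Let $M$ be a $k$-module and $z\in M$. Take $\Q$-subspaces $P_1,P_2,\dots$ of $\End_k(M)_\Q$ with $[P_i,P_j]\subseteq P_{i+j}$, and put $P=\prod_{j\ge1}P_jt^j$. A series $y\in M[[t]]$ is called {\em $P$-trivial} if $ty'=\sigma y$ holds in $M_\Q[[t]]$ for some $\sigma\in P$.

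\begin{Lemma}\label{key}
\begin{enumerate}[1.]
\item If $y\equiv z+t^jv \bmod t^{j+1}$ is $P$-trivial and $j\ge1$, then the image of $v$ in $M_\Q$ lies in $P_jz$.
\item If $DE\in P$, then $E^{-1}PE\subseteq P$, and $E^{-1}$ preserves $P$-triviality.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. The coefficient of $t^j$ in $ty'=\sigma y$ reads $jv=\sigma_jz$.

2. For $\pi\in P_i$ the series $X=E^{-1}\pi E=\sum X_rt^r$ satisfies $tX'=[X,DE]$. By induction $X_r\in P_{i+r}$. Finally, $ty'=\sigma y$ implies
\begin{equation}\label{gauge}
t(E^{-1}y)'=(E^{-1}\sigma E-DE)\,E^{-1}y.\qedhere
\end{equation}
\end{proof}

Suppose submodules $S_j\subseteq T_j\subseteq\End_k(M)$ satisfy $[T_i,T_j]\subseteq T_{i+j}$ and $[T_i,S_j]\subseteq S_{i+j}$. We will use the spaces
\begin{equation}\label{P}
P_j:=\{\zeta\in(T_j)_\Q\mid\zeta z\in(S_j)_\Q z\}.
\end{equation}
Each $P_j$ is the sum of $(S_j)_\Q$ and the annihilator of $z$ in $(T_j)_\Q$. Hence $[P_i,P_j]\subseteq P_{i+j}$. For this choice, part 1 of the lemma gives $v\in(S_jz)^\sat$.

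\subsection{The classical groups}\label{groups}
Let $M=\Mat_{m_1\times m_2}(R)$, filtered by $M_j=\m^jM$. For $l=1,2$ let $\cB_l\subseteq\Mat_{m_l\times m_l}(R)$ be a submodule that is spanned by matrix units and closed under multiplication. A {\em classical group} $G$ consists of the maps
\begin{equation}\label{element}
A\mapsto U\phi(A)V,\qquad U\in1+\cB_1,\quad V\in1+\cB_2,
\end{equation}
where $U,V$ are invertible and $\phi$ is a coordinate change with $\phi(\m)=\m$. For $\cB_1=\cB_2=0$ this is the right group $\cR$. For the full matrix algebras it is the left-right group $G_{lr}$, which for $m_2=1$ is the contact group.

For $\nu\ge1$ the subgroup $G^{(\nu)}$ is given by $U,V\equiv1\bmod\m^\nu$ and $\phi(x)\equiv x\bmod\m^{\nu+1}$. The tangent module $T$ consists of the operators
\[
\xi:A\mapsto\theta_1A+\delta(A)+A\theta_2,\qquad\theta_l\in\cB_l,\quad\delta\in\textstyle\sum_i\m\,\partial_i.
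\]
We call $\delta$ the derivation of $\xi$. It satisfies $\xi(rA)=\delta(r)A+r\xi(A)$ for $r\in R$. For $\nu\ge0$ the module $T^{(\nu)}=\m^\nu T$ is a Lie algebra, normalized by $G$.

A {\em curve of level $\nu$} is an operator \eqref{element} on $M[[t]]$ with
\[
U\in1+t(\m^\nu\cB_1)[[t]],\qquad V\in1+t(\m^\nu\cB_2)[[t]],\qquad\phi(x_i)\in x_i+t\,\m^{\nu+1}[[t]].
\]
These curves form a group. By the chain rule, each such curve $E$ normalizes $T^{(\nu)}[[t]]$ and satisfies $DE\in tT^{(\nu)}[[t]]$.

Let $a\in\m$ or $a\in tR[[t]]$. For a series $X=\sum X_rs^r$ of operators or of elements of $M$, put $X[a]:=\sum a^rX_r$. If $F$ is a curve of level $\nu$ with parameter $s$, then $F[a]$ is obtained by substituting $s=a$ in $U$, $V$ and $\phi(x)$. Thus $F[a]\in G^{(\nu+e)}$ for $a\in\m^e$, $e\ge1$, while $F[a]$ is a curve of level $\nu$ for $a\in tR[[t]]$. Let $\phi$ be the coordinate change of $F[a]$. As $F[a]$ is $\phi$-semilinear,
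\begin{equation}\label{subst}
(FX)[a]=\sum_ra^rF[a]X_r=F[a]\,X[\tilde a],\qquad\text{where }\tilde a:=\phi^{-1}(a).
\end{equation}

\section{Pairs with flows}

\subsection{Definitions}
Let $M=M_0\supseteq M_1\supseteq\cdots$ be a filtered $k$-module. Denote by $\End^{(i)}$ the endomorphisms that send each $M_j$ into $M_{j+i}$. Take a submodule $T\subseteq\End^{(1)}$ and a group $G\subseteq1+\End^{(1)}$, with the induced filtrations $T^{(i)}$ and $G^{(i)}$. A bar denotes closure in the filtration topology.

Following \cite[Definition 3.1]{BGK}, the pair $(T,G)$ is of {\em weak Lie type} if, for all $i\ge1$, each $\xi\in T^{(i)}$ admits $g\in G$, and each $g\in G^{(i)}$ admits $\xi\in T$, with $g-1-\xi\in\End^{(2i)}$.

\begin{Definition}\label{flows}
A pair of weak Lie type {\em has flows of order $p$} if $[T,T]\subseteq T$ and each $\xi\in T^{(i)}$ admits a series $F_\xi=\sum_{r\ge0}\xi_rt^r$ with the following properties.
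\begin{enumerate}[i.]
\item $\xi_r\in\End^{(ri)}$ for all $r$, and $\xi_r=\xi^r/r!$ for $r<p$.
\item The coefficients of $DF_\xi$ lie in $T$.
\item For each $L\ge1$ there is $g\in G$ with $g\equiv\sum_{r<L}\xi_r\bmod\End^{(L)}$.
\end{enumerate}
\end{Definition}
The first two conditions give
\begin{equation}\label{DF}
DF_\xi=t\xi+\sum_{r\ge p}\eta_rt^r,\qquad\eta_r\in T^{(ri)}.
\end{equation}

\subsection{Basic examples}
\begin{Example}\label{classflow}
Take a classical group and $\xi=(\theta_1,\delta,\theta_2)\in T^{(\nu)}$, $\nu\ge0$. On square matrices put $\Delta_1(X)=\theta_1X+\delta(X)$ and $\Delta_2(X)=\delta(X)+X\theta_2$. Define a curve $F_\xi$ of level $\nu$ by
\[
U=\sum_{r<p}\frac{t^r\Delta_1^r(1)}{r!},\qquad V=\sum_{r<p}\frac{t^r\Delta_2^r(1)}{r!},\qquad\phi(x)=\sum_{r<p}\frac{t^r\delta^r(x)}{r!}.
\]
We have $\xi(XAY)=\Delta_1(X)AY+X\delta(A)Y+XA\Delta_2(Y)$. So the Leibniz formula gives $F_\xi\equiv\sum_{r<p}t^r\xi^r/r!$ modulo $t^p$. Conditions i and ii follow, and so does \eqref{DF}, with $i=\nu$. For $\nu\ge1$ we get iii by putting $t=1$.

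The pairs $(T^{(1)},G^{(1)})$ for right, contact and left-right equivalence are of weak Lie type, and their filtrations are the induced ones, see \cite[\S\S3.2, 3.3]{BGK}. Hence they have flows of order $p$.
\end{Example}

\begin{Example}\label{bare}
Let $M$ be free with a basis $z,e,u,w$ of orders $0,0,N,2N$. Define $\xi_0:e\mapsto u$ and $\xi:e\mapsto u,\ z\mapsto w$, both zero on the remaining basis vectors. The pair $(k\xi,\,1+k\xi_0)$ is of weak Lie type and $T^{(i)}z=M_{N+i}$ for all $i\ge1$. But $Gz=\{z\}$. Thus, for arbitrary pairs of weak Lie type, the range $i>N$ in \eqref{weak} is optimal even over $\mathbb C$.
\end{Example}

\section{The general criteria of determinacy}

\subsection{$\overline{T^{(i)}z}$ vs $\overline{G^{(i)}z}$ for pairs with flows}
\begin{Theorem}\label{abstract}
Let $(T,G)$ have flows of order $p$ and let $z\in M_o$. Suppose the integers $\lambda\ge0$ and $i>\lambda/(p-1)$ satisfy
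\begin{equation}\label{tors}
M_{o+l+\lambda}\cap\big(T^{(l+\lambda)}z+M_L\big)^\sat\subseteq T^{(l)}z+M_L\qquad\text{for all $l>i$ and all $L$.}
\end{equation}
Then, for every $d$, one has $\overline{T^{(i)}z}\supseteq M_d$ if and only if $\overline{G^{(i)}z}\supseteq z+M_d$.
\end{Theorem}
Condition \eqref{tors} holds with $\lambda=0$ if the modules $M/(T^{(l)}z+M_L)$ are torsion-free. It holds with $\lambda=N$ if $\overline{T^{(l)}z}\supseteq M_{N+l+o}$ for all $l>i$.

\begin{proof}
Call $\xi\in T^{(i)}$ and $g\in G^{(i)}$ {\em $(i,L)$-close} if $g-1-\xi\in\End^{(i+1)}$ and $(g-1-\xi)z\in M_{L+1}$.

\smallskip
{\bf Step 1.} {\em Each $\xi\in T^{(i)}$ with $w:=\xi z\in M_L$ is $(i,L)$-close to some $g$.}

We compute in $M/M_{L+1}$, where $\xi w=0$. Put $i_j=i+\lceil\frac{j-1}{p-1}\rceil$. Then
\begin{equation}\label{ineq}
i_j+i_l\ge i_{j+l},\qquad\qquad r\,i_j\ge i_{rj}+\lambda\quad\text{for }r\ge p.
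\end{equation}
The first inequality holds as $i\ge1$, and it reduces the second to $r=p$. That case follows from $pj-1=p(j-1)+(p-1)$ and $(p-1)i\ge\lambda+1$. Define $P$ by \eqref{P} with $T_j=T^{(i_j)}$ and $S_j=T^{(i_j+\lambda)}$. Put $\cN=\prod_{j\ge2}M_{o+i_j+\lambda}t^j$. By \eqref{ineq}, the operators $F_\zeta(t^j)^{\pm1}$ preserve $\cN$ for every $\zeta\in T_j$.

Consider $y_1=F_\xi^{-1}(z+tw)$. As $F_\xi z=z+tw+\sum_{r\ge p}\xi_rz\,t^r$, we get $y_1\in z+\cN$. By \eqref{gauge},
\[
ty_1'=(tF_\xi^{-1}\xi F_\xi-DF_\xi)\,y_1.
\]
The coefficient of $t^r$ in this operator vanishes for $r<p$. It lies in $T^{(ri)}_\Q$, by Lemma \ref{key} applied to the spaces $T^{(ji)}_\Q$. So $y_1$ is $P$-trivial, by \eqref{ineq}.

Suppose that $j\ge2$ and that $y_{j-1}\in z+\cN$ is $P$-trivial, with $y_{j-1}\equiv z+t^jv\bmod t^{j+1}$. Lemma \ref{key} gives $v\in(S_jz)^\sat$. By \eqref{tors}, $v=\zeta_jz$ for some $\zeta_j\in T_j$, and then $\zeta_j\in P_j$. Put $E_j=F_{\zeta_j}(t^j)$. By \eqref{DF} and \eqref{ineq} we have $DE_j\in P$. Moreover $E_jz\in z+\cN$, because its coefficient of $t^{rj}$ is $\zeta_j^{r-1}v/r!$ for $0<r<p$ and lies in $M_{o+ri_j}$ for $r\ge p$. Hence $y_j=E_j^{-1}y_{j-1}$ is $P$-trivial, lies in $z+\cN$, and equals $z$ modulo $t^{j+1}$.

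As $i_j\to\infty$, we have $y_j=z$ for large $j$. Then $z+tw=F_\xi E_2\cdots E_jz$. On $M/M_{L+1}$ all the factors are polynomial in $t$. Put $t=1$ and use condition iii of Definition \ref{flows}. Since $i_j>i$ for $j\ge2$, this gives the required $g$.

\smallskip
{\bf Step 2.} {\em Each $g\in G^{(i)}$ with $gz-z\in M_L$ is $(i,L)$-close to some $\xi$.}

The assumptions persist when $i$ grows, and we use induction on $L-i$. For $L\le i$ the claim follows from the weak Lie type. Otherwise, take $\xi$ that is $(i,L-1)$-close to $g$. Then $\xi z\in M_L$, so by Step 1 $\xi$ is $(i,L)$-close to some $h$. We have $h^{-1}g\in G^{(i+1)}$, and $h^{-1}gz-z$ is congruent modulo $M_{L+1}$ to $(g-1-\xi)z\in M_L$. By induction, $h^{-1}g$ is $(i+1,L)$-close to some $\zeta$. Then $\xi+\zeta$ is $(i,L)$-close to $g$.

\smallskip
{\bf Step 3.} Thus $T^{(i)}z\cap M_L$ and $(G^{(i)}z-z)\cap M_L$ have the same image in $M_L/M_{L+1}$. By successive approximation, each inclusion in the theorem holds exactly when this image is all of $M_L/M_{L+1}$ for every $L\ge d$.
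\end{proof}

\begin{Corollary}
For a pair with flows of order $p$, if one inclusion in \eqref{weak} holds for all $i\ge1$, then the other holds for all $i>N/(p-1)$.
\end{Corollary}
\begin{proof}
Take $\lambda=N$. Given the first inclusion, the theorem applies directly. Given the second, the first holds for $i>N$ by \cite[Theorem 4.3]{BGK}. Now use descending induction on $i$.
\end{proof}

\subsection{From the tangent space to the orbit for the classical groups}
From now on $G$ is a classical group, unless stated otherwise, and $0\ne z\in M$ has order $o$. Here the torsion of a single module suffices, and no closures are needed.

\begin{Theorem}\label{main}
Let $\nu\ge0$ and let $W\subseteq T^{(\nu)}z$ be an $R$-submodule stable under $G$ and $T$, for example a submodule of the form $\m^NM$. Then
\[
z+\m^eW\subseteq G^{(\nu+e)}z\qquad\text{for every integer }\ e>\frac{\lambda_\nu(z)}{p-1}.
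\]
\end{Theorem}
\begin{proof}
In this proof we write $T$ for $T^{(\nu)}$, and all curves have level $\nu$. The assumptions are unchanged if $z$ is replaced by an element of $Gz$. So it suffices to prove $z+bw\in G^{(\nu+e)}z$ for $w\in W$ and a monomial $b$ of degree $e$.

\smallskip
{\bf Step 1.} We fix the data for Lemma \ref{key}. Choose a variable $c$ dividing $b$ and put $\alpha=b^{p-1}/c$. Then $\deg\alpha\ge\lambda_\nu(z)$. Put $c_j=c^{\lceil j/p\rceil}$ and
\[
\Lambda=\prod_{j\ge1}c_jR\,t^j,\qquad\cN=\alpha b\prod_{j\ge1}c_jM_o\,t^j,\qquad T_j=bc_jT,\qquad S_j=\alpha T_j.
\]
As $c_{i+j}$ divides $c_ic_j$, we have $\Lambda\Lambda\subseteq\Lambda$ and $\Lambda\cN\subseteq\cN$. Let $\beta,\beta_1,\beta_2$ denote monomials in the variables that divide $b$. The derivation $\delta$ of any element of $T$ satisfies
\begin{equation}\label{mono}
b\,\delta(\beta)\in\beta R.
\end{equation}
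Hence $[b\beta_1T,b\beta_2T]\subseteq b\beta_1\beta_2T$, and we can define $P$ by \eqref{P}.

\smallskip
{\bf Step 2.} We reduce to a $P$-trivial series. As $TW\subseteq W\subseteq Tz$, we can choose $\zeta_j\in T$ with
\begin{equation}\label{zeta}
\zeta_0z=w,\quad\zeta_jz=-\zeta_{j-1}w,\qquad\text{so that}\qquad\Big(\sum\zeta_js^j\Big)(z+sw)=w.
\end{equation}
Thus $Y=z+sw$ satisfies $sY'=\sigma Y$ with $\sigma\in sT[[s]]$. Suppose such an equation holds with $\sigma\in s^jT[[s]]$ and $j<p$. Replace $Y$ by $F_\xi(s^j)^{-1}Y$, where $\xi=\sigma_j/j$. By \eqref{gauge} the new $\sigma$ lies in $s^{j+1}T[[s]]$. After $p-1$ steps we obtain a curve $F$ and a series $Y\in M_o[[s]]$ with
\[
z+sw=FY,\qquad Y'=s^{p-1}\rho Y,\qquad\rho\in T[[s]].
\]
In particular $Y\equiv z\bmod s^p$. The coordinate change of $F[b]\in G^{(\nu+e)}$ multiplies $b$ by a unit. So \eqref{subst} gives $z+bw=F[b]\,Y[ub]$ for some $u\in R$. It remains to prove $Y[ub]\in G^{(\nu+e)}z$.

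Put $a=ubt$ and $y=Y[a]$. We have $a\in\Lambda$, $ta^{p-1}\in\Lambda$ and $a^p=u^p\alpha b\,ct^p\in\alpha b\Lambda$. Thus $y\in z+\cN$. Let $\delta$ be the derivation of $\rho[a]$. The Leibniz rule gives $\rho[a]y=(\rho Y)[a]+\delta(a)Y'[a]$. Therefore
\[
ty'=aY'[a]=\frac{a^p}{1+a^{p-1}\delta(a)}\,\rho[a]\,y.
\]
Here $a^{p-1}\delta(a)\in\Lambda$, so the operator on the right lies in $\prod S_jt^j$. Hence $y$ is $P$-trivial.

\smallskip
{\bf Step 3.} We remove one obstruction. Let $\hat y\in z+\cN$ be any $P$-trivial series with
\[
\hat y\equiv z+\alpha bc_j\,v\,t^j\bmod t^{j+1},\qquad v\in M_o.
\]
Monomials are non-zero-divisors on $M$, so Lemma \ref{key} gives $v\in(Tz)^\sat$. By \eqref{lambda}, $\alpha v=\xi z$ for some $\xi\in T$. Put $a_j=bc_jt^j$ and $E_j=F_\xi[a_j]$. Then $E_j^{-1}\hat y\equiv z\bmod t^{j+1}$. We claim that $E_j^{-1}\hat y$ again lies in $z+\cN$ and is $P$-trivial. This follows from three observations.

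\begin{enumerate}[i.]
\item {\em $E_j^{\pm1}$ preserve $\cN$.} The coordinate change $\phi$ of $E_j$ satisfies $\phi(r)-r\in b\Lambda$ for $r\in R$. Thus $\phi(\beta)\in\beta(1+\Lambda)$. It follows that $\phi$ preserves $b\Lambda$ and $E_j$ preserves $\cN$. Both sets are $t$-adically closed, and $\phi$ and $E_j$ are the identity modulo $t$. So the inverses preserve these sets too.

\item {\em $E_jz\in z+\cN$.} Write $E_jz=\sum a_j^r\xi_rz$. The terms with $r\ge p$ lie in $\cN$, since $\alpha b$ divides $b^p$. For $0<r<p$ the term equals
\[
b\,(c_jt^j)^r\cdot b^{r-1}\xi^{r-1}(\alpha v)/r!.
\]
By \eqref{mono}, $b\xi$ preserves $\alpha M_o$. Hence so does every $b^l\xi^l$, because $b^{l+1}\xi^{l+1}=(b\xi-l\delta(b))\,b^l\xi^l$, where $\delta$ is the derivation of $\xi$. So these terms lie in $\cN$ as well.

\item {\em $DE_j\in P$.} By i we have $\tilde a:=\phi^{-1}(a_j)\in b\Lambda$. Since $tE_j'=j\,(F_\xi\,DF_\xi)[a_j]$, equations \eqref{subst} and \eqref{DF} give
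\[
DE_j=j\Big(\tilde a\,\xi+\sum_{r\ge p}\tilde a^r\eta_r\Big),\qquad\eta_r\in T.
\]
The sum over $r\ge p$ lies in $\prod S_lt^l$. Moreover $\tilde a\xi\in P$, because $\tilde a\xi z=\alpha\tilde a\,v$ and $v\in(Tz)^\sat$.
\end{enumerate}

{\bf Step 4.} Start from $y$ and apply Step 3 for $j=1,2,\dots$. We get $y=\lim E_1\cdots E_jz$ in the $t$-adic topology. Modulo any $\m^LM$, the series $y$ and all the $E_j$ are polynomial in $t$, and $E_j=1$ for large $j$. So we can put $t=1$. The value of $E_j$ is an element $g_j\in G^{(\nu+e+\lceil j/p\rceil)}$. The product $g_1g_2\cdots$ converges to some $g\in G^{(\nu+e)}$, and $Y[ub]=gz$.
\end{proof}

For $\nu=0$ and $W=\m^NM$ this is \eqref{intro1}.

\begin{Remark}
The theorem also applies to a map $f$ with $m$ components on a singular germ $\{h=0\}$. Take the column $z=(h,f)$, the block lower triangular algebra $\cB_1$, and $W=0\oplus\m^NR^m$. The derivations of $R/(h)$ need not be integrable, but $\lambda_\nu(z)$ must be finite.
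\end{Remark}

\subsection{From the orbit to the tangent space}
\begin{Proposition}\label{converse}
Suppose $z+\m^{N+1}M\subseteq G^{(1)}z$, and $\m^LM\subseteq T^{(1)}z$ for some $L$. Then $\m^{N+1}M\subseteq(T^{(1)}z)^\sat$. Hence $\m^{N+1+\lambda_1(z)}M\subseteq T^{(1)}z$.
\end{Proposition}
\begin{proof}
We work in $(M/\m^LM)_\Q$. Let $g\in G^{(1)}$. By unipotence, the data $U,V,\phi(x)$ of $g^q$ are polynomial in $q$. Differentiating at $q=0$ shows that $\log g$ is induced by an element of $T^{(1)}_\Q$. If $gz=z+w$ with $w\in M_j$, then $(\log g)z\in w+(M_{j+1})_\Q$. Descending induction on $j$, from $L$ to $N+1$, gives $M_j\subseteq(T^{(1)}z)^\sat$. For the last assertion note that $M_{N+1}\subseteq M_o$, as $Gz\subseteq M_o$.
\end{proof}

\subsection{The torsion-free case}
\begin{Lemma}\label{formal}
Suppose $\lambda_1(z)=0$ and $\m^{N+1}M\subseteq T^{(1)}z$. Then for each $w\in\m^{N+1}M$ there is a curve $g$ of level one with $gz=z+tw$.
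\end{Lemma}
\begin{proof}
Take $P_j=T^{(1)}_\Q$. The series $z+tw$ is $P$-trivial by \eqref{zeta}. If $y\in M_o[[t]]$ is $P$-trivial and $y\equiv z+t^jv\bmod t^{j+1}$, then Lemma \ref{key} gives $v=\xi z$ with $\xi\in T^{(1)}$. Replace $y$ by the $P$-trivial series $F_\xi(t^j)^{-1}y$ and iterate. The product of these curves converges $t$-adically.
\end{proof}

\begin{Corollary}\label{hens}
Let $(k,\mathfrak n)$ be an excellent strictly Henselian local ring, for example the Witt vectors of $\overline{\mathbb F}_p$. Suppose $\lambda_1(z)=0$ and $\m^LM\subseteq T^{(1)}z$ for some $L$. Then $\m^{N+1}M\subseteq T^{(1)}z$ if and only if $z+\m^{N+1}M\subseteq G^{(1)}z$.
\end{Corollary}
\begin{proof}
The ``if'' part is Proposition \ref{converse}. Conversely, Theorem \ref{main} gives $z+M_{N+2}\subseteq G^{(1)}z$. The image $\Gamma$ of $(G^{(1)}z-z)\cap M_{N+1}$ in $M_{N+1}/M_{N+2}$ is a subgroup. It suffices to show that it contains every class $w$.

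The congruence $gz\equiv z+tw\bmod M_{N+2}$ is a finite polynomial system over $k[t]$ in the coefficients of $g$. By Lemma \ref{formal} it is solvable in $k[[t]]$. Over an excellent Henselian local ring, a polynomial system that is solvable in the completion is solvable in the ring \cite{Po}. Apply this to the Henselization of $k[t]$ at $(\mathfrak n,t)$. We get a solution in an \'etale $k[t]$-algebra $C$ with $C/\mathfrak nC\ne0$.

For all $t_0\in k$ outside finitely many residue classes, the \'etale $k$-algebra $C/(t-t_0)$ has a non-empty closed fibre, and so it has a $k$-point. Then $t_0w\in\Gamma$. As $k/\mathfrak n$ is infinite, we can arrange this for both $t_0$ and $t_0+1$. Thus $w\in\Gamma$.
\end{proof}

\subsection{Sharpness of results}
In this subsection $p$ is prime.

\begin{Example}\label{sharp}
The bound \eqref{intro1} is attained; compare \cite{Ng}. Let $k=\mathbb F_p(\gamma)$ be the rational function field and $G=\cR$. Take $f=x^p+x^N$ with $N=p+\lambda$, $\lambda\ge1$, $p\nmid\lambda$. Then $Tf=(x^N)$ and $\lambda_0(f)=\lambda$. Put $j=\lfloor\lambda/(p-1)\rfloor$. The equation $f(xv)=f+\gamma x^{N+j}$ reads
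\[
(v^p-1)+x^\lambda(v^N-1)=\gamma x^{\lambda+j}.
\]
It forces $v=1+ax^i+\cdots$ with $a\ne0$, $i\ge1$. The two summands have orders $pi$ and $\lambda+i$. If $(p-1)i<\lambda$, the order of the left side is smaller than $\lambda+j$. If $(p-1)i>\lambda$, it is larger. If $(p-1)i=\lambda$, we need $a^p+Na=\gamma$, which has no solution in $k$. So the order of determinacy is exactly $N+j$.
\end{Example}

\begin{Example}\label{contact}
For contact equivalence the loss persists over $\Z_p$. Let $f=y^p+x^qy+px$, where $q>0$ is divisible by $p(p-1)$. Since $\partial_xf$ is $p$ times a unit, $Tf$ contains $p\m+x^q\m+(y^p)$. So it contains $\m^N$ for $N=q+p-1$.

Put $j=\frac{pq}{p-1}-1$. Modulo $p$ the series $f$ is reducible. But $f+x^j$ is irreducible modulo $p$, as its Newton polygon is the segment from $(0,p)$ to $(j,0)$ and $p\nmid j$. So the order of determinacy of $f$ is at least $j$. By \eqref{intro1} it is at most $j+p$.
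\end{Example}

\section{Applications and examples}

\subsection{Right determinacy of germs of functions}
Here $M=R$ and $G=\cR$. We put $J=\Jac(f)$, so that $T^{(\nu)}f=\m^{\nu+1}J$.

\begin{Proposition}\label{finR}
Over any ring $k$, a series $f$ is finitely right determined if and only if $J$ contains a power of $\m$.
\end{Proposition}
\begin{proof}
The ``if'' part follows from Theorem \ref{main}. Suppose $f$ is $N$-determined, $N\ge1$. For $d>N$ let $f_d$ be the $N$-jet of $f$ plus $\sum x_i^d$, and put $J_d=\Jac(f_d)$. The partial $\partial_if_d$ is $d\,x_i^{d-1}$ plus terms of lower degree. So $k[1/d][x]/(\partial_1f_d,\dots,\partial_nf_d)$ is finite over $k[1/d]$. Hence there are $h,\chi\in k[Y]$, both of the form $d^aY^r+(\text{lower terms})$ with $r\ge1$, such that $h(f_d)$ and $\chi(x_1)$ lie in $J_d$.

Let $\ell$ be zero or a prime, and put $I=J_d+\ell R$. Suppose all partials of $w\in\m^{N+1}$ lie in $I$. By determinacy $f_d+w=\phi(f_d)$ for some $\phi\in\cR$. Thus
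\[
h(f_d+w)\in\phi(J_d)=\Jac(f_d+w)\subseteq I.
\]
So $w$ is a root of $h(f_d+Y)$ in $R/I$. For any $r+1$ such roots, the Vandermonde determinant gives
\begin{equation}\label{vdm}
d^a\prod_{0\le i<j\le r}(w_i-w_j)\in I.
\end{equation}

If $\ell$ is prime, take $d$ prime to $\ell$ and $w_i=x_1^{\ell(N+1+i)}$. Then \eqref{vdm} shows that $I$ contains a power of $x_1$.

If $\ell=0$, write $\chi=\sum\chi_iY^i$ and put
\[
v_j=\sum_{i=0}^r\frac{(N+2r+1)!}{N+i+j+1}\,\chi_i\,x_1^{N+i+j+1},\qquad0\le j\le r.
\]
The partials of $v_j$ are multiples of $\chi(x_1)$. Applying \eqref{vdm} to $0,v_j,\dots,rv_j$ shows that $v_j$ is nilpotent in $(R/J_d)_\Q$. The Cauchy matrix $\big(\frac1{N+i+j+1}\big)$ is invertible. So $x_1^{N+2r+1}$ is a $\Q$-linear combination of the elements $x_1^{r-j}v_j$, and $x_1$ is nilpotent in $(R/J_d)_\Q$.

The same holds for every variable, and $f_d\in\cR f$. Thus $q\,\m^L\subseteq J$ for some integers $q,L\ge1$, and $J+\ell R$ contains a power of $\m$ for every prime $\ell$. Multiplying over the prime factors of $q$, with multiplicities, we get $\m^{L_1}\subseteq J+qR$ for some $L_1$. Then $\m^{L+L_1}\subseteq J$.
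\end{proof}

\begin{Lemma}\label{koszul}
Let $k$ be torsion-free, $f\in\m^{\nu+1}$, and suppose $\m^L\subseteq J$. Then every relation $\sum a_i\partial_if=0$ has all $a_i\in J$, and the modules $R/J$ and $R/\m^\nu J$ are torsion-free.
\end{Lemma}
\begin{proof}
If an ideal with $n$ generators contains a weakly regular sequence of length $n$ on a module, then the Koszul homology of the generators on that module vanishes in positive degrees \cite[Theorem 1.6.16]{BH}. Using $x_1^L,\dots,x_n^L\in J$, we apply this to the modules $R$ and $R/qR$, for integers $q\ge1$.

The vanishing of $H_1$ on $R$ gives the claim on relations. Its vanishing on $R/qR$ shows that $q$ is injective on $R/J$. Finally $J\subseteq\m^\nu$, so $J/\m^\nu J\cong(R/\m^\nu)^n$ is torsion-free as well.
\end{proof}

\begin{Theorem}\label{right}
Let $k$ be any torsion-free ring.
\begin{enumerate}[1.]
\item For $f\in\m^2$: \quad $\m^N\subseteq\m J\ \Longrightarrow\ f+\m^{N+1}\subseteq\cR^{(1)}f\ \Longrightarrow\ \m^{N+1}\subseteq\m J$.
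\item For $f\in\m^3$: \quad $\m^{N+1}\subseteq\m^2J\ \Longleftrightarrow\ f+\m^{N+1}\subseteq\cR^{(1)}f$.
\end{enumerate}
\end{Theorem}
\begin{proof}
If $\m^N\subseteq\m J$, then $\lambda_0(f)=0$ by Lemma \ref{koszul}, and Theorem \ref{main} applies with $e=1$. If $f+\m^{N+1}\subseteq\cR^{(1)}f$, then Propositions \ref{finR} and \ref{converse} give $\m^{N+1}\subseteq(\m^2J)^\sat$. By Lemma \ref{koszul}, this module lies in $\m J$, and it equals $\m^2J$ if $f\in\m^3$.

It remains to prove ``$\Rightarrow$'' in part 2. Take $w\in\m^{N+1}$ and put $f_t=f+tw$. By Lemmas \ref{koszul} and \ref{formal} there is a curve $g$ of level one with $gf=f_t$. Write $h=g^{-1}=\sum h_jt^j$.

\smallskip
{\bf Step 1.} {\em Modulo $J$, the curve $h$ is polynomial in $t$.} Take $\zeta=\sum\zeta_jt^j$ as in \eqref{zeta}. Since $\m^{N+1+j}\subseteq\m^{j+2}J$, we can choose $\zeta_j\in T^{(j+1)}$. The derivations $g'g^{-1}$ and $\zeta$ both send $f_t$ to $w$. Let $\theta=g'g^{-1}-\zeta$. Then the derivation $h\theta h^{-1}$ annihilates $f$, so its image lies in $J[[t]]$ by Lemma \ref{koszul}. From $h'=-h\zeta-(h\theta h^{-1})h$ we obtain
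\[
j\,h_j(r)\equiv-\sum_{i<j}h_i\,\zeta_{j-1-i}(r)\mod J,\qquad r\in R.
\]
The operator $\zeta_{j-1-i}$ raises the order by at least $j-i$, and $R/J$ is torsion-free. By induction on $j$ we get $h_j(\m^a)\subseteq J$ whenever $a+j\ge N+1$. In particular $h_j(x_i)\in J$ for $j\ge N$.

\smallskip
{\bf Step 2.} {\em We truncate $h$.} Put $u(t)=\sum_{j<N}h_j(x)t^j$, so that the entries of $u(t)-h(x)$ lie in $J[[t]]$. Differentiating $f_t(h(x))=f$ shows that $(\partial_if_t)(h(x))\in J[[t]]$. Taylor expansion at $h(x)$ gives $f_t(u(t))\in f+J^2[[t]]$. As $J^2$ contains a power of $\m$, we can put $t=1$. Since $u(1)\equiv x\bmod\m^2$, the series $f+w$ is $\cR^{(1)}$-equivalent to an element of $f+J^2$.

\smallskip
{\bf Step 3.} {\em We have $f+J^2\subseteq\cR^{(1)}f$.} Write $f(x+y)=f+\nabla f^{\top}y+y^{\top}H(x,y)\,y$. As $f\in\m^3$, the entries of the matrix $H$ can be taken in $(x,y)$. For $C\in\Mat_{n\times n}(R)$ we get
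\[
f(x+C\nabla f)=f+\nabla f^{\top}\big(C+Q(C)\big)\nabla f,\qquad Q(C):=C^{\top}H(x,C\nabla f)\,C.
\]
The map $Q$ is an $\m$-adic contraction, so $C\mapsto C+Q(C)$ is bijective. The entries of $C\nabla f$ lie in $\m^2$, which completes the proof.
\end{proof}

\begin{Example}\label{local}
Theorem \ref{right} fails over every local ring with torsion. Take a prime $\ell$ and $0\ne\epsilon\in k$ with $\ell\epsilon=0$. The residue characteristic is then $\ell$. Let $f=\epsilon x^o+x^N$, with $o=\ell(\ell+1)$ and $N$ large and prime to $\ell$. Then $\m J=\m^N$.

Choose $1\le j<(N-o)/\ell$ with $\ell\nmid N+j$, and suppose $f(xv)=f+x^{N+j}$. Then $\epsilon(v^o-1)\equiv0\bmod x^{N-o}$. Over the residue field we get $v^o\equiv1\bmod x^{N-o}$, so there $v$ is constant modulo $x^{j+1}$. Hence the coefficient of $x^{N+j}$ in $f(xv)$ vanishes in the residue field. This is a contradiction.
\end{Example}

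The theorem also has a consequence in positive characteristic.

\begin{Corollary}
Let $k$ be a discrete valuation ring of characteristic zero. Suppose $f\in\m^2$ has the same finite Milnor number $\mu$ over the residue field and over the fraction field. Then $f$ and its reduction are right $(\mu+1)$-determined.
\end{Corollary}
\begin{proof}
Both fibres of the finite $k$-module $R/(J+\m^{\mu+1})$ have dimension $\mu$, so this module is free. The image of $\m^\mu$ in it vanishes over the fraction field, and hence it is zero. By Nakayama's lemma $\m^\mu\subseteq J$. Apply part 1 of Theorem \ref{right} and reduce to the residue field.
\end{proof}
Without such a lift the bound $\mu+1$ fails, by Example \ref{sharp}.

\subsection{Contact determinacy of maps and determinacy of matrices}
Svoray proved that, over any field, a finitely $G_{lr}$-determined matrix $z\in\m M$ has $\dim M/Tz<\infty$ \cite[Theorem 1.1(i)]{Sv26}. We extend this to rings, using the usual transversality count.

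\begin{Proposition}\label{finK}
Let $k$ be any ring, $G=G_{lr}$ and $z\in\m M$. Then $z$ is finitely determined if and only if $\m^LM\subseteq Tz$ for some $L$.
\end{Proposition}
\begin{proof}
The ``if'' part follows from Theorem \ref{main}. Suppose $z$ is $N$-determined. We may assume that its entries are polynomials over a finitely generated subring $k_0\subseteq k$. Call an ideal $I\subseteq k_0$ {\em good} if $\m^LM\subseteq Tz+IM$ for some $L$. A product of good ideals is good.

Suppose the zero ideal is not good, and let $I$ be maximal among the ideals that are not good. Then $I$ is prime. We will find $c\in k_0\setminus I$ and $L$ with
\begin{equation}\label{good}
c\,\m^LM\subseteq Tz+IM.
\end{equation}
As $I+(c)$ is good, this makes $I$ good, a contradiction.

Suppose first that $k_0/I$ is a finite field. Since $I$ is not good, $Ik$ lies in a maximal ideal $\mathfrak n$ of $k$. The reduction of $z$ is $N$-determined over $k/\mathfrak n$. By Svoray's theorem, $\m^LM\subseteq Tz$ holds over $k/\mathfrak n$ for some $L$. By Nakayama's lemma this is a rank condition modulo $\m^{L+1}$, so it also holds over the subfield $k_0/I$. As $I$ is finitely generated, we get \eqref{good} with $c=1$.

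Now let $k_0/I$ be infinite, with fraction field $K$. Call a $1$-jet of a matrix {\em bad} if it is not transverse to the rank stratum through its value $A$. The tangent space of this stratum is $\{\theta_1A+A\theta_2\}$. Over a stratum of codimension $\gamma\ge1$, the bad jets have codimension $\gamma+\max(n-\gamma+1,0)>n$ in the jet space.

Let $w$ range over the matrices whose entries are sums of forms of degrees $N+1$ and $N+2$. At each point of $\overline K{}^n\setminus\{0\}$, the linear map sending $w$ to its $1$-jet is onto. So those $w$ for which $z+w$ has a bad jet off the origin lie in a proper closed subset. Choose $w$ outside this subset, with coefficients in the infinite ring $k_0/I$, and lift it to $k_0$.

Over $K[x]$, the module $M/T(z+w)$ is then supported at the origin. Clearing denominators gives \eqref{good} for $z+w$. Since $z+w\in Gz$, it holds for $z$.
\end{proof}

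Together with Propositions \ref{converse} and \ref{finR}, this proves \eqref{intro3}.

\end{document}
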